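\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{A symmetric hyperbolic stochastic Galerkin formulation of the parameter-dependent compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic Galerkin projection of the compressible Euler equations need not be hyperbolic. Known remedies give up conservation, restrict the basis, or rely on parameter samples or on an optimisation at every point. We add auxiliary unknowns that make every nonlinearity bilinear, and project the extended system. First, we prove that for every polynomial chaos space, in any number of parameters and space dimensions, the result is a Galilean invariant system of conservation laws with a strictly convex entropy. It is symmetric hyperbolic on a convex cone containing all physically admissible expansions, and its flux is obtained from the triple products of the basis by linear algebra. Second, we prove convergence to smooth solutions at the rate of best polynomial approximation, on any compact time interval of smoothness. A variant applies to every analytic system with a strictly convex entropy.
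\end{abstract}

\section{Introduction}
Loss of hyperbolicity is a long-standing obstacle to the use of stochastic Galerkin methods in gas dynamics. We study it for the Euler equations of an ideal gas in $d$ space dimensions,
\begin{equation}\label{euler}
\partial_tU+\sum_{j=1}^d\partial_jf_j(U)=0,\qquad f_j(U)=u_jU+p\,(e_j+u_je_{d+1}).
\end{equation}
The state $U=(\rho,m,E)\in\R^n$, $n=d+2$, consists of the density, momentum and total energy, and $e_0,\dots,e_{d+1}$ are the corresponding unit vectors. For a fixed $\gamma>1$, the velocity and pressure are
\[
u=m/\rho,\qquad p=\tfrac12(\gamma-1)\vartheta,\qquad\text{where }\ \vartheta=2E-|m|^2/\rho .
\]
On the admissible set $\cU=\{\rho>0,\ \vartheta>0\}$ the system has the entropy
\begin{equation}\label{eta}
\eta(U)=\rho\log(\rho^\gamma/\vartheta),
\end{equation}
with entropy fluxes $u_j\eta$ and positive definite Hessian $\eta''$; see \cite{harten}. The data depend on a parameter vector $y\in\Gamma\subset\R^M$ with probability law $\pi$.

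A stochastic Galerkin method expands $U$ in a finite-dimensional space $S$ of functions of $y$ and projects the equations onto $S$. The flux Jacobian of the resulting system can have complex eigenvalues \cite{dpl,jinshu}, in which case the initial value problem is ill posed. This raises the problem of finding a formulation that
\begin{itemize}
\item[(R1)] is a system of conservation laws for the coefficients of $\rho$, $m$ and $E$;
\item[(R2)] is symmetric hyperbolic, with a strictly convex entropy, at every admissible state;
\item[(R3)] allows any polynomial chaos space $S$, for any $M$ and $d$;
\item[(R4)] uses only triple products of the basis, with no quadrature or interpolation in $y$ and no optimisation;
\item[(R5)] provably converges as $S$ is enlarged.
\end{itemize}

The entropy closure of Po\"ette, Despr\'es and Lucor \cite{pdl} meets (R1)--(R3), but needs a convex minimisation and a quadrature at every point in space and time. Wu, Tang and Xiu \cite{wtx}, who describe the Galerkin treatment of general systems as an open problem, and Cai, Li and Wang \cite{clw} symmetrise before projecting and so give up (R1). Closed-form hyperbolic formulations exist for Haar-type bases, whose Galerkin matrices commute \cite{pin,gh,gsv}. These bases are not spectrally accurate, and the difficulty of passing to Legendre or Hermite polynomials is discussed in \cite{gsv}. Dai, Epshteyn and Narayan \cite{den1,den2} treat general bases for the shallow water equations, where the pressure is a quadratic function of the height. Collocation preserves hyperbolicity because it decouples the equations at a set of nodes \cite{zs}. Most recently, Meghaichi and Xing \cite{mx} obtained hyperbolic formulations of the one-dimensional Euler equations by replacing the Galerkin product with an associative product, in one parameter or by tensorisation. They show that such a product is interpolation at the roots of its defining polynomial when these are distinct and lie in $\Gamma$. To our knowledge, no formulation of \eqref{euler} has been shown to satisfy (R1)--(R4). We give one, and prove (R5) for smooth solutions and bounded basis functions.

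The idea comes from the work of Khan, Powell and Silvester \cite{kps} on elasticity. They remove the reciprocal of an uncertain Young's modulus by making the offending quotient a new unknown, and then apply the ordinary Galerkin method to the enlarged system. We apply this device to the \emph{entropy}. We write $\eta$ as an integral of quotients whose denominators are affine symmetric matrices, and make these quotients new unknowns. The Galerkin version of $\eta$ is then still convex. The flux becomes a further unknown, determined by a linear equation whose matrix is the entropy Hessian. Two other ingredients are known: the link between convex entropies, potentials and symmetric hyperbolicity \cite{godunov,harten}, and the representation of the relative operator entropy \cite{fk} through Schur complements \cite{fsp}.

Section~\ref{sec:ext} derives the extended system. Its Galerkin projection is analysed in Section~\ref{sec:fd}, where (R1)--(R4) are established. Convergence is proved in Section~\ref{sec:conv}, and Section~\ref{sec:gen} deals with other conservation laws.

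\section{Extended formulation}\label{sec:ext}
We begin with a linear equation for the flux. It is a form of the classical symmetrisation of \eqref{euler}; see \cite{harten}.

\begin{lemma}\label{lem:flux}
For $U\in\cU$ and $1\le j\le d$ we have $\eta''(U)f_j(U)=(\gamma-1)e_j$.
\end{lemma}
\begin{proof}
Differentiating $\eta(\lambda U)=\lambda\eta(U)+(\gamma-1)\rho\lambda\log\lambda$ at $\lambda=1$ gives $\eta'\cdot U=\eta+(\gamma-1)\rho$. Since $\partial\eta/\partial m_j=2m_j/\vartheta$ and $\partial\eta/\partial E=-2\rho/\vartheta$, we also have $\eta'\cdot(e_j+u_je_{d+1})=0$. Hence $\eta'\cdot f_j=u_j\eta+(\gamma-1)m_j$. Now differentiate with respect to $U$ and use the entropy relation $(f_j')^\top\eta'=(u_j\eta)'$.
\end{proof}

To remove the quotients from $\eta''$, we define for $\tau\in[0,1]$
\begin{gather*}
L_\tau(U)=\begin{pmatrix}2\tau E+(1-\tau)\rho&-\sqrt\tau\,m^\top&0\\-\sqrt\tau\,m&\rho I_d&0\\0&0&(\gamma-1)(\tau+(1-\tau)\rho)\end{pmatrix},\\
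g_\tau(U)=\big(\sqrt\tau(\rho-2E),\ m,\ (\gamma-1)\sqrt\tau(\rho-1)\big),\qquad \ell(U)=\rho-2E+(\gamma-1)(\rho-1).
\end{gather*}
All three are affine in $U$. We denote the linear parts of $L_\tau$ and $g_\tau$ by $\dot L_\tau$ and $\dot g_\tau$. For $z=(a,v,c)\in\R\times\R^d\times\R$, the identity $Z_\tau(z)W=\dot g_\tau(W)-\dot L_\tau(W)z$ defines a matrix that is affine in $z$, namely
\begin{equation}\label{Z}
Z_\tau(z)=\begin{pmatrix}\sqrt\tau-(1-\tau)a&\sqrt\tau\,v^\top&-2\sqrt\tau(1+\sqrt\tau a)\\-v&(1+\sqrt\tau a)I_d&0\\(\gamma-1)(\sqrt\tau-(1-\tau)c)&0&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:pencil}
If $U\in\cU$ then $L_\tau(U)$ is positive definite for all $\tau\in[0,1]$. With $z_\tau=L_\tau(U)^{-1}g_\tau(U)$ we have
\begin{align}
\eta(U)&=\ell(U)+\int_0^1g_\tau(U)\cdot z_\tau\,d\tau,\label{rep}\\
\eta''(U)&=2\int_0^1Z_\tau(z_\tau)^\top L_\tau(U)^{-1}Z_\tau(z_\tau)\,d\tau.\label{hess}
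\end{align}
\end{lemma}
\begin{proof}
Eliminating the block $\rho I_d$ leaves $\tau\vartheta+(1-\tau)\rho>0$ in the leading position. This proves positivity and gives
\[
g_\tau\cdot z_\tau=\frac{|m|^2}\rho+\frac{\tau(\rho-\vartheta)^2}{\tau\vartheta+(1-\tau)\rho}+(\gamma-1)\frac{\tau(\rho-1)^2}{\tau+(1-\tau)\rho}.
\]
For $\alpha,\beta>0$,
\begin{equation}\label{log}
\alpha-\beta+\int_0^1\frac{\tau(\alpha-\beta)^2}{\tau\beta+(1-\tau)\alpha}\,d\tau=\int_0^1\frac{\alpha(\alpha-\beta)}{\alpha-\tau(\alpha-\beta)}\,d\tau=\alpha\log\frac\alpha\beta .
\end{equation}
The choices $(\alpha,\beta)=(\rho,\vartheta)$ and $(\rho,1)$ yield \eqref{rep}. Next, drop the index $\tau$ and put $h=g\cdot z$. Then
\begin{equation}\label{calc}
\begin{aligned}
Dh[W]&=2\dot g(W)\cdot z-z\cdot\dot L(W)z,\qquad Dz[W']=L^{-1}Z(z)W',\\
D^2h[W,W']&=2\big(\dot g(W)-\dot L(W)z\big)\cdot Dz[W']=2\,Z(z)W\cdot L^{-1}Z(z)W',
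\end{aligned}
\end{equation}
and \eqref{hess} follows.
\end{proof}

The extended formulation is: find $U$, $F_j$, $z_\tau$ and $\zeta_{j,\tau}$, for $1\le j\le d$ and $0\le\tau\le1$, such that
\begin{subequations}\label{ext}
\begin{align}
\partial_tU+\textstyle\sum_j\partial_jF_j&=0,\\
L_\tau(U)z_\tau&=g_\tau(U),\label{extb}\\
L_\tau(U)\zeta_{j,\tau}&=Z_\tau(z_\tau)F_j,\\
2\textstyle\int_0^1Z_\tau(z_\tau)^\top\zeta_{j,\tau}\,d\tau&=(\gamma-1)e_j.\label{extd}
\end{align}
\end{subequations}
No term contains more than two unknown factors. Eliminating $z_\tau$ and $\zeta_{j,\tau}$ gives $\eta''(U)F_j=(\gamma-1)e_j$, so the two lemmas prove the following.

\begin{theorem}\label{thm:equiv}
For $U\in\cU$, equations \eqref{extb}--\eqref{extd} have exactly one solution, and $F_j=f_j(U)$. Thus \eqref{ext} is equivalent to \eqref{euler}.
\end{theorem}

\section{Finite-dimensional formulation}\label{sec:fd}
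Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2_\pi(\Gamma)$ and $\E$ the mean. We write $\|\cdot\|$ for the associated norm and for operator norms. Only the existence of triple products is required of the approximation space.

\begin{assumption}\label{ass:S}
$S$ is an $N$-dimensional subspace of $L^3_\pi(\Gamma)$ that contains the constants.
\end{assumption}

This includes Legendre and Hermite chaos with arbitrary index sets containing zero. Let $P$ be the orthogonal projection onto $S$. The Galerkin matrix of a function $a$ is the symmetric operator $G(a)$ on $S$ defined by $\langle G(a)v,w\rangle=\E(avw)$. We apply $P$ and $G$ entrywise to vectors and matrices. The Galerkin projection of \eqref{ext} is: find $U,F_j,z_\tau,\zeta_{j,\tau}$, with values in $S^n$, such that
\begin{subequations}\label{gal}
\begin{align}
\partial_tU+\textstyle\sum_j\partial_jF_j&=0,\label{gala}\\
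G(L_\tau(U))z_\tau&=g_\tau(U),\label{galb}\\
G(L_\tau(U))\zeta_{j,\tau}&=G(Z_\tau(z_\tau))F_j,\\
2\textstyle\int_0^1G(Z_\tau(z_\tau))^\top\zeta_{j,\tau}\,d\tau&=(\gamma-1)e_j.\label{gald}
\end{align}
\end{subequations}
The state space is the open convex cone
\[
\cC=\left\{U\in S^n:\ G\begin{pmatrix}2E&-m^\top\\-m&\rho I_d\end{pmatrix}\text{ is positive definite}\right\}.
\]
It contains every $U\in S^n$ with $U(y)\in\cU$ almost everywhere, since the matrix inside $G$ is then positive definite almost everywhere. Equivalently, $U\in\cC$ if and only if
\[
R=G(\rho)\qquad\text{and}\qquad\Theta=2G(E)-\sum_iG(m_i)R^{-1}G(m_i)
\]
are both positive definite. In analogy with \eqref{rep}, we define the discrete entropy
\begin{equation}\label{H}
H(U)=\E\,\ell(U)+\int_0^1\big\langle g_\tau(U),G(L_\tau(U))^{-1}g_\tau(U)\big\rangle\,d\tau .
\end{equation}

\begin{lemma}\label{lem:closed}
If $U\in\cC$ then $G(L_\tau(U))$ is positive definite for all $\tau\in[0,1]$. The function $H$ is real analytic on $\cC$, and
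\begin{equation}\label{Hclosed}
H(U)=\Big\langle1,\Big[-R^{1/2}\log\big(R^{-1/2}\Theta R^{-1/2}\big)R^{1/2}+(\gamma-1)R\log R\Big]1\Big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Eliminating the $d$ blocks equal to $R$ leaves $D_\tau=\tau\Theta+(1-\tau)R$ and $(\gamma-1)D'_\tau$, where $D'_\tau=\tau I+(1-\tau)R$. Both are positive definite, uniformly in $\tau$, which gives positivity and analyticity. Since $G(a)1=a$ for $a\in S$, we have $\rho-2E+\sum_iG(m_i)R^{-1}m_i=(R-\Theta)1$. Hence the integrand in \eqref{H} equals
\[
\sum_i\langle m_i,R^{-1}m_i\rangle+\tau\big\langle1,\big[(R-\Theta)D_\tau^{-1}(R-\Theta)+(\gamma-1)(R-I)^2(D'_\tau)^{-1}\big]1\big\rangle .
\]
Adding $\E\,\ell(U)$ to the first sum gives $\langle1,[R-\Theta+(\gamma-1)(R-I)]1\rangle$. Write $\Theta=R^{1/2}YR^{1/2}$. Then \eqref{Hclosed} follows from \eqref{log} and the spectral theorem, used with $(\alpha,\beta)=(1,Y)$ and $(R,1)$.
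\end{proof}

The first term in \eqref{Hclosed} is, up to sign, a matrix element of the relative operator entropy of \cite{fk}. We need convexity in a strict and quantitative form.

\begin{lemma}\label{lem:hess}
Let $U\in\cC$ and let $z_\tau$ solve \eqref{galb}. Then
\begin{equation}\label{Hhess}
H''(U)=2\int_0^1G(Z_\tau(z_\tau))^\top G(L_\tau(U))^{-1}G(Z_\tau(z_\tau))\,d\tau .
\end{equation}
Suppose that, for all $\tau$, the eigenvalues of $G(L_\tau(U))$ lie in $[\lambda_{\min},\lambda_{\max}]$, and the Galerkin matrix of each component of $z_\tau$ has norm at most $B$, where $B\ge1$. Then the eigenvalues of $H''(U)$ lie in
\[
[\,C_1/\lambda_{\max},\ C_2/\lambda_{\min}\,],
\]
where $C_1,C_2>0$ depend only on $B$, $\gamma$ and $d$. In particular, $H''$ is positive definite throughout $\cC$.
\end{lemma}
\begin{proof}
The calculation \eqref{calc} applies with $G(L)$ in place of $L$, because $\dot g(W)-G(\dot L(W))z=G(Z(z))W$ for $W,z\in S^n$. This proves \eqref{Hhess}, and the upper bound follows from \eqref{Z}.

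For the lower bound, let $W=(W_\rho,W_m,W_E)\in S^n$ and $z_\tau=(a_\tau,v_\tau,c_\tau)$. Let $r^1_\tau,r^2_\tau,r^3_\tau$ be the three blocks of $r_\tau=G(Z_\tau(z_\tau))W$, and put $J^2=\int_0^1\|r_\tau\|^2d\tau$. Since $\langle H''W,W\rangle\ge2J^2/\lambda_{\max}$, it suffices to show that $\|W\|\le CJ$ with $C=C(B,\gamma,d)$. Set $\tau_0=1/(4B^2)$.

For $\tau\ge1-\tau_0$ we have $\sqrt\tau-(1-\tau)B\ge1/2$. The last row of \eqref{Z} then gives $(\gamma-1)\|W_\rho\|\le2\|r^3_\tau\|$. Squaring and integrating over $[1-\tau_0,1]$ yields $\|W_\rho\|\le CJ$.

For $\tau_0/2\le\tau\le\tau_0$ we have $I+\sqrt\tau\,G(a_\tau)\ge\frac12I$. The second and first rows of \eqref{Z} give
\begin{align*}
\|W_m\|&\le2\|r^2_\tau\|+2\sqrt d\,B\|W_\rho\|,\\
\sqrt\tau\,\|W_E\|&\le\|r^1_\tau\|+(1+B)\|W_\rho\|+\sqrt d\,B\|W_m\| .
\end{align*}
Squaring and integrating over $[\tau_0/2,\tau_0]$ bounds first $\|W_m\|$ and then $\|W_E\|$ by $CJ$. Finally, suitable $B$, $\lambda_{\min}>0$ and $\lambda_{\max}$ exist for each $U\in\cC$, by continuity in $\tau$.
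\end{proof}

We can now state the first main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:S} hold. For every $U\in\cC$, equations \eqref{galb}--\eqref{gald} have exactly one solution, and
\begin{equation}\label{F}
F_j(U)=(\gamma-1)H''(U)^{-1}e_j .
\end{equation}
These fluxes are real analytic on $\cC$ and have the following properties.
\begin{itemize}
\item[(i)] Each $H''DF_j$ is symmetric, so the system of conservation laws \eqref{gala} is symmetric hyperbolic on all of $\cC$. The strictly convex function $H$ is an entropy, with entropy fluxes $Q_j=\langle H',F_j\rangle-(\gamma-1)\E\,m_j$.
\item[(ii)] The system is invariant under rotations and Galilean boosts. That is, if $O\in\R^{d\times d}$ is orthogonal, $b\in\R^d$ and
\[
KU=(\rho,\ Om+\rho b,\ E+b\cdot Om+\tfrac12\rho|b|^2),
\]
then $K\cC=\cC$ and $F_j(KU)=K\big(\sum_iO_{ji}F_i(U)+b_jU\big)$.
\item[(iii)] Suppose that $U$ takes a constant value in $\cU$ on each cell of a finite partition of $\Gamma$ whose indicator functions belong to $S$. Then $F_j(U)=f_j(U)$ and $H(U)=\E\,\eta(U)$. This covers deterministic states for every $S$, and all admissible states for Haar bases.
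\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:closed} we can eliminate $z_\tau$ and $\zeta_{j,\tau}$. By \eqref{Hhess}, what remains is $H''(U)F_j=(\gamma-1)e_j$, and $H''(U)$ is invertible by Lemma~\ref{lem:hess}.

(i) The right-hand side of this equation is constant. Differentiating it gives
\[
\langle H''DF_jW,W'\rangle=-D^3H[F_j,W,W'],
\]
which is symmetric in $W$ and $W'$. Moreover,
\[
DQ_j[W]=\langle H''F_j-(\gamma-1)e_j,W\rangle+\langle H',DF_jW\rangle=\langle H',DF_jW\rangle .
\]

(ii) The map $K$ changes neither $R$ nor $\Theta$. So $K\cC=\cC$, and $H(KU)=H(U)$ by \eqref{Hclosed}. Hence $H''(KU)^{-1}=KH''(U)^{-1}K^\top$. Formula \eqref{Hclosed} also gives $H(\lambda U)=\lambda H(U)+(\gamma-1)\lambda\log\lambda\,\E\rho$. Differentiating at $\lambda=1$, and then with respect to $U$, we obtain $H''(U)U=(\gamma-1)e_0$. The claim follows from \eqref{F} and $K^\top e_j=\sum_iO_{ji}e_i+b_je_0$.

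(iii) The pointwise solution of \eqref{extb}--\eqref{extd} is constant on the cells, so its components lie in $S$. It therefore solves \eqref{galb}--\eqref{gald}. Uniqueness, Theorem~\ref{thm:equiv} and \eqref{rep} complete the proof.
\end{proof}

\subsection{Evaluating the flux}
The continuum of auxiliary unknowns can be eliminated exactly. Solve the two symmetric eigenvalue problems of size $N$
\[
\Theta x_k=\theta_kRx_k,\quad\langle x_k,Rx_l\rangle=\delta_{kl},\qquad\qquad Rx'_k=\omega_kx'_k,\quad\langle x'_k,x'_l\rangle=\delta_{kl}.
\]
In the notation of the proof of Lemma~\ref{lem:closed},
\[
D_\tau^{-1}=\sum_k\frac{x_kx_k^\top}{1-\tau+\tau\theta_k},\qquad(D'_\tau)^{-1}=\sum_k\frac{x'_k(x'_k)^\top}{\tau+(1-\tau)\omega_k}.
\]
By block elimination, each of the three factors in \eqref{Hhess} is a sum of terms that are polynomial in $\sqrt\tau$, of bounded degree, and carry at most one of these denominators. Changing the sign of $\sqrt\tau$ changes $L_\tau$ into $\Sigma L_\tau\Sigma$ and $Z_\tau(z_\tau)$ into $\Sigma Z_\tau(z_\tau)$, where $\Sigma={\rm diag}(-1,I_d,-1)$. So odd powers of $\sqrt\tau$ cancel in \eqref{Hhess}. What remains are $O(N^3)$ scalar integrals of a power of $\tau$ divided by at most three known linear factors, and partial fractions express these through logarithms. One Cholesky factorisation of $H''$ then gives all $d$ fluxes.

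The only information used about $S$ and $\pi$ is the array of triple products. Given that array, the work is polynomial in $N$ and independent of $M$. This establishes (R4).

\section{Convergence}\label{sec:conv}
We now take $x$ in the torus $\mathbb{T}^d$ and suppose that $S\subset L^\infty_\pi(\Gamma)$. Regularity in $y$ is measured in a complex Banach algebra $\cB$ of bounded measurable functions on $\Gamma$, with $1\in\cB$ and $\sup|v|\le\|v\|_\cB$. Examples are $C^q(\Gamma)$ and algebras of bounded holomorphic functions.

\begin{assumption}\label{ass:U}
The real-valued function $U^*\in C^\infty([0,T]\times\mathbb{T}^d;\cB^n)$ solves \eqref{euler} for each $y$ and takes its values in a compact subset of $\cU$. The entries of $L_\tau(U^*(t,x))^{-1}$ belong to $\cB$ for all $t$, $x$ and $\tau$.
\end{assumption}

We complexify $S$ and keep all the formulas of Section~\ref{sec:fd}, without conjugating transposes. The space $S$ enters our estimates only through
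\[
\eps=\sup_{\|v\|_\cB\le1}\ \inf_{w\in S}\|v-w\|_\infty,\qquad\kappa=\sup_{0\ne w\in S}\frac{\|w\|_\infty}{\|w\|}\ge1 .
\]
Comparison with a best uniform approximation of $v$ shows that
\begin{equation}\label{inv}
\|v-Pv\|\le\eps\|v\|_\cB,\qquad\|w-v\|_\infty\le\kappa\|w-v\|+2\kappa\eps\|v\|_\cB\qquad\forall v\in\cB,\ w\in S .
\end{equation}
In this section, constants may depend on $U^*$, $\cB$, $T$, $\gamma$ and $d$, but never on $S$. The next result gives stability and consistency in a complex neighbourhood of the solution. Cauchy's inequalities will then supply all the derivative bounds that we need.

\begin{lemma}\label{lem:cplx}
Let Assumption~\ref{ass:U} hold. There are $r\in(0,1]$ and $C$ such that the following is true whenever $\kappa\eps\le r$. Let $U_0=U^*(t,x)$ for some $(t,x)$, and put
\[
\tilde U=PU+w/\kappa\quad\text{for}\quad(U,w)\in\cB^n\times S^n,\quad\|U-U_0\|_\cB<r,\quad\|w\|<r .
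\]
Then $H''(\tilde U)$, $F_j(\tilde U)$ and $Pf_j(U)$ are holomorphic in $(U,w)$, and
\begin{gather}
\|H''(\tilde U)\|\le C,\qquad{\rm Re}\,\langle H''(\tilde U)W,W\rangle\ge C^{-1}\|W\|^2\quad\forall W\in S^n,\label{stab}\\
\|F_j(\tilde U)-Pf_j(U)\|\le C(\eps+\|w\|/\kappa).\label{cons}
\end{gather}
If $U$ and $w$ are real then $\tilde U(y)\in\cU$ almost everywhere.
\end{lemma}
\begin{proof}
We reduce $r$ finitely many times; the constants $C$ do not depend on $r$. Inversion is continuous in $\cB^{n\times n}$, so $L_\tau(U^*(t,x))^{-1}$ is bounded in $\cB^{n\times n}$ by compactness. For small $r$, a Neumann series shows that $L_\tau(U)^{-1}$ is bounded, holomorphic and Lipschitz in $U$, with values in $\cB^{n\times n}$. The same then holds in $\cB^n$ for
\[
z^*_\tau=L_\tau(U)^{-1}g_\tau(U),\qquad f=f_j(U),\qquad\zeta^*_\tau=L_\tau(U)^{-1}Z_\tau(z^*_\tau)f ,
\]
because $1/\rho$ is an entry of $L_0(U)^{-1}$. These functions satisfy \eqref{extd} at each $y$, by Theorem~\ref{thm:equiv} and analytic continuation from the real states near $U_0(y)$.

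Put $\delta=\eps+\|w\|/\kappa$, so that $\kappa\delta\le2r$. By \eqref{inv},
\begin{equation}\label{close}
\|\tilde U-U\|\le C\delta,\qquad\|\tilde U-U\|_\infty\le C\kappa\delta,\qquad\|\tilde U-U_0\|_\infty\le Cr .
\end{equation}
For small $r$ this proves the last assertion. It also shows that $L_\tau(\tilde U)$ is uniformly bounded and has uniformly positive Hermitian part. Hence $G(L_\tau(\tilde U))$ and its inverse are bounded by $C$.

Write $O(\delta)$ for a term whose $L^2_\pi$ norm is at most $C\delta$. Suppose that $\tilde A=A+O(\delta)$ and $\tilde v=v+O(\delta)$, where $\tilde v\in S^n$ and $\|\tilde A\|_\infty+\|v\|_\infty\le C$. Then
\begin{equation}\label{prod}
G(\tilde A)\tilde v-P(Av)=P\big[\tilde A(\tilde v-v)+(\tilde A-A)v\big]=O(\delta).
\end{equation}
In particular, $G(L_\tau(\tilde U))Pz^*_\tau=g_\tau(\tilde U)+O(\delta)$. Using \eqref{inv}, we find that the solution $z_\tau(\tilde U)$ of \eqref{galb} satisfies
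\begin{equation}\label{zerr}
z_\tau(\tilde U)=z^*_\tau+O(\delta),\qquad\|z_\tau(\tilde U)-z^*_\tau\|_\infty\le C\kappa\delta\le Cr .
\end{equation}
Thus $\|z_\tau(\tilde U)\|_\infty\le C$, and $\|z_\tau(\tilde U)-z_\tau(PU_0)\|_\infty\le Cr$ because $z^*_\tau$ is Lipschitz in $U$. Since $\|G(a)\|\le\|a\|_\infty$, formula \eqref{Hhess} gives $\|H''(\tilde U)-H''(PU_0)\|\le Cr$. Lemma~\ref{lem:hess} applies at the real state $PU_0$, with $B$, $\lambda_{\min}$ and $\lambda_{\max}$ independent of $S$. Reducing $r$ therefore proves \eqref{stab}. All the inverses in \eqref{Hhess} and \eqref{F} now exist, with uniform bounds, and holomorphy follows.

To prove \eqref{cons}, abbreviate $\tilde Z=Z_\tau(z_\tau(\tilde U))$ and $\tilde L=L_\tau(\tilde U)$. Two applications of \eqref{prod} give
\[
G(\tilde Z)Pf=P(L_\tau(U)\zeta^*_\tau)+O(\delta)=G(\tilde L)P\zeta^*_\tau+O(\delta),
\]
so that $G(\tilde L)^{-1}G(\tilde Z)Pf=\zeta^*_\tau+O(\delta)$. A third application gives
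\[
H''(\tilde U)Pf=2P\int_0^1Z_\tau(z^*_\tau)^\top\zeta^*_\tau\,d\tau+O(\delta)=(\gamma-1)e_j+O(\delta).
\]
Multiplying by $H''(\tilde U)^{-1}$ completes the proof.
\end{proof}

\begin{remark}
For real states, \eqref{rep}, \eqref{H}, \eqref{close} and \eqref{zerr} give $|H(\tilde U)-\E\,\eta(U)|\le C\delta$. The discrete entropy thus approximates the mean physical entropy to the same order as the flux.
\end{remark}

We use the following standard fact \cite[Theorems 2.1 and 2.2]{majda}. Consider a symmetric hyperbolic system with smooth coefficients on an open state space. Smooth periodic data with values in that space determine a unique local smooth solution. It can be continued for as long as its values stay in a compact subset of the state space and its first derivatives stay bounded. The passage from consistency to convergence below is in the spirit of Strang \cite{strang}.

\begin{theorem}\label{thm:conv}
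Let Assumptions~\ref{ass:S} and~\ref{ass:U} hold and put $s=d+2$. There are $c_0>0$ and $C$, independent of $S$, with the following property. If $\kappa\eps\le c_0$, then \eqref{gal} with initial value $PU^*(0)$ has a unique smooth solution $U_S$ on the whole interval $[0,T]$. This solution takes values in $\cU$ for almost every $y$, its characteristic speeds are bounded by $C$, and
\[
\sup_{0\le t\le T}\|U_S(t)-U^*(t)\|_{H^s(\mathbb{T}^d;L^2_\pi)}\le C\eps,\qquad\|U_S-U^*\|_{L^\infty}\le C\kappa\eps .
\]
\end{theorem}
\begin{proof}
Let $\kappa\eps\le r$. On the domain in Lemma~\ref{lem:cplx}, define the holomorphic maps
\begin{gather*}
\cA(U,w)=H''(PU+w/\kappa),\qquad\cR_j(U)=F_j(PU)-Pf_j(U),\\
\cF_j(U,w)=\kappa\,[F_j(PU+w/\kappa)-F_j(PU)].
\end{gather*}
By \eqref{stab} and \eqref{cons}, $\cA$ and $\cF_j$ are bounded by $C$, and $\cR_j$ by $C\eps$. By Cauchy's inequalities, the same bounds hold for their derivatives of any fixed order at $U=U_0$, $\|w\|\le r/2$. Substitute $U=U^*(t,x)$ and regard the maps as functions of $(t,x,w)$. The chain rule preserves the bounds. Note that $\cF_j(t,x,0)=0$, and that $A_j:=D_w\cF_j=DF_j(PU^*+w/\kappa)$. For real $w$, $\cA A_j$ is therefore symmetric by Theorem~\ref{thm:main}.

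Write the local solution as $U_S=PU^*+w/\kappa$. Subtracting the projection of \eqref{euler} from \eqref{gala} gives
\begin{equation}\label{err}
\partial_tw+\sum_j\partial_j[\cF_j(t,x,w)]=-\kappa\sum_j\partial_j\cR_j,\qquad w(0)=0 .
\end{equation}
Let $\|\cdot\|_s$ be the norm of $H^s(\mathbb{T}^d;L^2_\pi)$. Expansion in Fourier series shows that
\begin{equation}\label{sob}
\sup_x\|\partial^\beta w(x)\|\le C_s\|w\|_s\qquad\text{for }|\beta|<s-d/2,
\end{equation}
with $C_s$ independent of $S$. Fix $\mu\in(0,1]$ with $C_s\mu\le r/2$, and consider a time interval starting at $0$ on which $\|w\|_s\le\mu$. For $|\alpha|\le s$, differentiating \eqref{err} gives
\[
\partial_t\partial^\alpha w+\sum_jA_j\partial_j\partial^\alpha w=N_\alpha-\kappa\sum_j\partial^\alpha\partial_j\cR_j .
\]
Up to sign, $N_\alpha$ is a finite sum of terms
\[
(\partial_x^\beta D_w^k\cF_j)[\partial^{\beta_1}w,\dots,\partial^{\beta_k}w],\qquad1\le|\beta_i|\le s,\quad\textstyle\sum_i|\beta_i|\le s+1 .
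\]
The terms with $k=0$ are bounded by $C\|w\|$, since $\cF_j(t,x,0)=0$. In every other term, all factors but one have order at most $(s+1)/2<s-d/2$, so \eqref{sob} applies to them. Hence $\|N_\alpha\|_0\le C\|w\|_s$.

By \eqref{sob} and \eqref{err}, $\partial_jw$ and $\partial_tw$ are bounded by $C$ in $L^2_\pi$, uniformly in $x$. The total derivatives $\partial_t\cA$ and $\partial_j(\cA A_j)$ are therefore bounded by $C$ as well. By \eqref{stab}, the energy
\[
\mathcal{E}=\sum_{|\alpha|\le s}\int_{\mathbb{T}^d}\langle\cA\,\partial^\alpha w,\partial^\alpha w\rangle\,dx
\]
is uniformly equivalent to $\|w\|_s^2$. Integrating by parts and using the symmetry of $\cA A_j$, we obtain
\[
\frac{d\mathcal{E}}{dt}\le C\mathcal{E}+C\kappa\eps\,\mathcal{E}^{1/2}.
\]
Gronwall's lemma gives $\|w\|_s\le C_3\kappa\eps$.

Choose $c_0=\min\{r,\mu/(2C_3)\}$. Then $\|w\|_s\le\mu/2$, so by continuity the bound $\|w\|_s\le\mu$ can never fail. The values of $U_S$ stay in the set of all $PU^*(t,x)+w/\kappa$ with $w$ real and $\|w\|\le r/2$. By Lemma~\ref{lem:cplx} this is a compact subset of $\cC$, consisting of pointwise admissible states. The first derivatives of $U_S$ are bounded, so it exists on $[0,T]$.

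Finally, $\|U_S-U^*\|_s\le\|w\|_s/\kappa+\|U^*-PU^*\|_s\le C\eps$. The uniform estimate follows from \eqref{close}, and the bound on the speeds from $\|A_j\|\le C$.
\end{proof}

\begin{corollary}\label{cor:leg}
Let $\pi$ be uniform on $\Gamma=[-1,1]^M$, and let $S$ consist of the polynomials of total degree at most $k$. Suppose that $U^*$ is a $C^\infty$ solution of \eqref{euler} on $[0,T]\times\mathbb{T}^d\times\Gamma$ with values in $\cU$. Then $U_S$ exists on $[0,T]$ for all large $k$, and both errors in Theorem~\ref{thm:conv} are $O(k^{-q})$ for every $q$. If $U^*$ is smooth in $(t,x)$ with values in the bounded holomorphic functions on a complex neighbourhood of $\Gamma$, then they are $O(e^{-bk})$ for some $b>0$.
\end{corollary}
\begin{proof}
The normalised Legendre polynomial of degree $i$ has maximum $\sqrt{2i+1}$, so $\kappa\le(k+1)^M$. For $\cB=C^q(\Gamma)$, Assumption~\ref{ass:U} holds and Jackson's theorem gives $\eps\le Ck^{-q}$. Here $q>M$ is arbitrary. In the holomorphic case, let $\cB$ be the bounded holomorphic functions on a Bernstein polyellipse. By compactness we may choose it so small that $L_\tau(U^*)^{-1}$ is bounded there. Truncating Chebyshev expansions shows that $\eps$ decays exponentially in $k$.
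\end{proof}

\section{Other conservation laws}\label{sec:gen}
If integrals in $y$ are allowed, then treating the flux as an unknown suffices for a general system. Let $\cU\subset\R^n$ now be any open convex set. Let $f_1,\dots,f_d$ be real analytic fluxes on $\cU$ with a real analytic entropy $\eta$, such that $\eta''$ is positive definite, and with entropy fluxes $q_j$. Take $\Gamma$ and $\pi$ as in Corollary~\ref{cor:leg}, and let $S$ be any finite-dimensional polynomial space containing the constants. On the open convex set $\cC=\{U\in S^n:U(\Gamma)\subset\cU\}$, define $F_j\in S^n$ by
\begin{equation}\label{gen}
G(\eta''(U))F_j=P\big(\eta''(U)f_j(U)\big).
\end{equation}
Thus $F_j$ is the projection of $f_j(U)$ in the inner product weighted by $\eta''(U)$. In contrast with \cite{pdl} and with the entropy projection of Chan \cite{chan}, the map from conserved to entropy variables is never inverted.

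\begin{theorem}
The system \eqref{gala} with fluxes \eqref{gen} is symmetric hyperbolic on $\cC$, with the strictly convex entropy $H=\E\,\eta(U)$. For every $C^\infty$ solution $U^*$ on $[0,T]\times\mathbb{T}^d\times\Gamma$ with values in $\cU$, the conclusions of Theorem~\ref{thm:conv} hold with $\cB=C^q(\Gamma)$.
\end{theorem}
\begin{proof}
Put $\Psi_j=\E(\eta'(U)\cdot f_j(U)-q_j(U))$. The entropy relation gives $\Psi_j'=P(\eta''f_j)$, and $H''=G(\eta'')$ is positive definite. So \eqref{gen} reads $H''F_j=\Psi_j'$. Differentiation shows that
\[
\langle H''DF_jW,W'\rangle=D^2\Psi_j[W,W']-D^3H[F_j,W,W']
\]
is symmetric, and that $\langle H',F_j\rangle-\Psi_j$ is an entropy flux.

The proof of Theorem~\ref{thm:conv} uses only this symmetry, \eqref{close} and the conclusions of Lemma~\ref{lem:cplx}, which we now check. Both $\eta''$ and $f_j$ extend holomorphically to a complex neighbourhood of the range of $U^*$. Hence $U\mapsto f_j(U)$ is bounded and holomorphic on small balls in $\cB^n$ centred at $U^*(t,x)$. Estimate \eqref{close} is unchanged, and it gives \eqref{stab} and pointwise admissibility for small $r$. Lastly,
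\[
F_j(\tilde U)-Pf_j(U)=H''(\tilde U)^{-1}P\big[\eta''(\tilde U)\big(f_j(\tilde U)-Pf_j(U)\big)\big]=O(\delta),
\]
which is \eqref{cons}.
\end{proof}

\section{Conclusions}
Applying the auxiliary-variable idea of \cite{kps} to the entropy gives a stochastic Galerkin formulation of the full Euler equations that is conservative and symmetric hyperbolic for every polynomial chaos space. It needs no parameter samples and no optimisation, and it is spectrally accurate for smooth solutions with uniformly distributed parameters.

The limits of these results should be noted. The flux \eqref{F} approximates the orthogonal projection of $f_j(U)$ but need not equal it, even in the mass equation. The convergence theorem covers neither shocks nor unbounded bases such as Hermite polynomials, although Theorem~\ref{thm:main} includes the latter. Outside the setting of Theorem~\ref{thm:conv} we have not shown that solutions remain in $\cC$. We have not tested the formulation numerically.

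\end{document}
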